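\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\begin{center}
{\bf\LARGE Rad\'o's theorem and the Dirichlet problem\\[2mm] for constant mean curvature}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{13cm}
{\bf Abstract.}
We prove that a compact immersed hypersurface of constant mean curvature is a graph whenever its interior lies in a cylinder $\Omega\times\R$ and its boundary is a graph over $\partial\Omega$. Nothing is assumed about its topology, embeddedness or stability, about the size of the mean curvature, or about the convexity of $\Omega$. This answers a question of R.~L\'opez. We also answer, in the negative, his question whether a convex plane domain carries a graph of mean curvature $H$ with zero boundary values as soon as its area, its perimeter or its diameter is smaller than that of the disk of radius $1/H$. The largest area bound that does guarantee such a graph is shown to lie between $0.72\,\pi/H^2$ and $0.93\,\pi/H^2$.
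\end{minipage}
\end{center}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain and let $H\ge0$ be a constant. By an {\it $H$--hypersurface} we mean a smooth immersion $X:\Sigma\to\R^{n+1}$ of a compact connected $n$--manifold with boundary whose mean curvature vector $\Delta X/n$ has length $H$ everywhere. The simplest examples are the graphs of solutions of
\begin{equation}\label{eq:cmc}
\M u=nH,\qquad\text{where}\quad \M u:=-\operatorname{div}T(Du),\quad T(p):=\frac{p}{\sqrt{1+|p|^2}}\,.
\end{equation}
We are concerned with two questions: when is an $H$--hypersurface a graph, and when does such a graph exist?

\smallskip

The first question goes back to Rad\'o \cite{Ra}, who showed that a minimal disk is a graph if its boundary projects one--to--one onto a convex curve. Versions for $H>0$ were given by Serrin \cite{Se2}, Gulliver \& Spruck \cite{GuS} and Sauvigny \cite{Sa}, under curvature conditions on $\partial\Omega$ and smallness or stability conditions on the surface. Some restriction is needed, for a circle bounds large spherical caps as well as immersed surfaces of higher genus \cite{Ka}. An obviously necessary condition is that the interior of the surface lie in the cylinder $\Omega\times\R$. L\'opez \cite[Problem 3.6]{Lo} asks whether this condition is also sufficient when the boundary is a convex plane curve. As he explains, this is known if the surface is embedded, and also if a graph with the same boundary and the same mean curvature is assumed to exist.

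\smallskip

We show in Theorem \ref{thm:rado} that the condition is always sufficient. The result holds in all dimensions, for {\it arbitrary} smoothly bounded domains $\Omega$, and for {\it nonplanar} boundaries. For $H=0$ one can slide the surface against its own vertical translates. For $H>0$ this argument breaks down, since two sheets of an immersed surface can touch with opposite mean curvature vectors. We work instead with the upper envelope of the surface. Whatever the orientation of the sheets, the envelope is a subsolution of \eqref{eq:cmc}, and at the boundary it is at least as steep as the surface. The flux formula then forces it to be a solution.

\smallskip

Replacing a many--sheeted solution by its outer hull, which is a one--sheeted subsolution, is a device of Perron type. For conformal maps it can be found in Beurling \cite{Be} and, in the nonunivalent case, in Bauer, Kraus, Roth \& Wegert \cite{BKRW}. Comparing the flux of a surface with that of a graph is an argument of L\'opez, see \cite[\S3]{Lo}.

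\smallskip

We study the second question for bounded convex domains $\Omega\subset\R^2$, $H>0$ and the Dirichlet problem
\begin{equation}\label{eq:D}
u\in C^2(\Omega)\cap C(\overline\Omega),\qquad \M u=2H\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Serrin's condition \cite{Se1} that $\partial\Omega$ have curvature at least $2H$ is sharp for arbitrary boundary values, but it is far from necessary for \eqref{eq:D}. L\'opez \& Montiel \cite{LM} solved \eqref{eq:D} when $|\partial\Omega|H<\sqrt3\,\pi$. Montiel \cite{Mo} solved it when $|\Omega|H^2<\frac{3-\sqrt5}{2}\,\pi$, and L\'opez \cite{Lo02} when $|\Omega|H^2<\pi/2$. None of these conditions is sharp for disks. Problem 4.1 of \cite{Lo} asks for a solution under each of the hypotheses that the hemisphere suggests, which in scale invariant form read
\begin{equation}\label{eq:three}
|\Omega|\,H^2<\pi,\qquad\quad |\partial\Omega|\,H<2\pi,\qquad\quad (\diam\Omega)\,H<2 .
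\end{equation}
Theorem \ref{thm:non} shows that \eqref{eq:D} can fail to have a solution even if {\it all three} hold. In the positive direction, Theorem \ref{thm:ex} raises the constant $\pi/2$ to $0.72\,\pi$. We do not determine the optimal constant, but an explicit example shows that it is smaller than $0.93\,\pi$.

\smallskip

Section \ref{sec:sub} is devoted to the upper envelope and contains the main estimate. In Section \ref{sec:rado} we deduce Rad\'o's theorem for $H$--hypersurfaces. Section \ref{sec:dir} treats the Dirichlet problem: \S\ref{par:caps} provides an obstruction to solvability, \S\ref{par:non} applies it to curves of constant width, and \S\ref{par:ex} contains the existence theorem. The explicit example, a piece of a nodoid, is computed in the Appendix.

\section{Subsolutions}\label{sec:sub}

In this section and the next, $\partial\Omega$ is smooth with inner unit normal $m$, and $d(x)$ is the distance from $x$ to $\partial\Omega$. Points of $\R^{n+1}$ are written $(x,z)$, and $e=(0,1)$. Accordingly we write $X=(\xi,z)$ with $\xi:\Sigma\to\R^n$. We put $\Sigma^\circ=\Sigma\setminus\partial\Sigma$ and denote the inner unit conormal of $\partial\Sigma$ by $\eta$. The number $\int_{\partial\Sigma}\eta\cdot e$ is called the {\it flux} of $X$. It changes sign under reflection in a horizontal hyperplane.

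\begin{definition}
An $H$--hypersurface is confined to $\Omega$ if $\xi$ maps $\partial\Sigma$ diffeomorphically onto $\partial\Omega$ and maps $\Sigma^\circ$ into $\Omega$. Its boundary is then the graph of a smooth function $\varphi$ on $\partial\Omega$. Its upper envelope $f$ and its regularized envelopes $f_\delta$, $\delta>0$, are
$$f(x):=\max\{z(p):\xi(p)=x\},\qquad f_\delta(x):=\max_{p\in\Sigma}\Big(z(p)-\frac{|x-\xi(p)|^2}{2\delta}\Big).$$
\end{definition}

\begin{definition}
A locally Lipschitz function $v$ on an open set $U\subset\R^n$ is a subsolution if there is a nonnegative Radon measure $\mu$ on $U$, its defect, such that
\begin{equation}\label{eq:defect}
\int\zeta\,d\mu=nH\int\zeta\,dx-\int T(Dv)\cdot D\zeta\,dx
\end{equation}
for all Lipschitz functions $\zeta$ with compact support in $U$.
\end{definition}

We shall prove that the regularized envelopes are almost solutions.

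\begin{theorem}\label{thm:defect}
Let $X$ be an $H$--hypersurface confined to $\Omega$ with nonnegative flux, and let $K\subset\Omega$ be compact. Then $f_\delta$ is a subsolution near $K$ for all small $\delta$, and its defect $\mu_\delta$ satisfies $\mu_\delta(K)\to0$ as $\delta\to0$.
\end{theorem}

The function $f_\delta$ is the sup--convolution of viscosity theory, and our first lemma adapts its standard properties (see \cite{CIL}) to immersions. Let $\ell:=\max_\Sigma z-\min_\Sigma z$.

\begin{lemma}\label{lem:env}
Let $X$ be an $H$--hypersurface confined to $\Omega$.
\begin{itemize}
\item[(a)] The function $f$ is defined and upper semicontinuous on $\overline\Omega$, and $f=\varphi$ on $\partial\Omega$.
\item[(b)] The function $f_\delta+|x|^2/(2\delta)$ is convex on $\R^n$. On $\overline\Omega$ we have $\min z\le f\le f_\delta\le\max z$, and $f_\delta$ decreases pointwise to $f$ as $\delta\searrow0$.
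\item[(c)] The function $f_\delta$ is a subsolution in $\Omega_\delta:=\{x\in\Omega:d(x)>\sqrt{2\delta\ell}\,\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The map $\xi:(\Sigma,\partial\Sigma)\to(\overline\Omega,\partial\Omega)$ has degree $1$ modulo $2$, because it is a diffeomorphism on the boundary. Hence it is onto. The rest follows from the compactness of $\Sigma$ and from $\xi^{-1}(\partial\Omega)=\partial\Sigma$.

(b) The function $f_\delta+|x|^2/(2\delta)$ is a maximum of affine functions. The inequalities and the monotonicity in $\delta$ are clear. If $x\in\overline\Omega$ and the maximum defining $f_\delta(x)$ is attained at $p_\delta$, then
\begin{equation}\label{eq:near}
|x-\xi(p_\delta)|^2\le2\delta\ell .
\end{equation}
Thus $\limsup_{\delta\to0}f_\delta(x)\le\limsup_{\delta\to0}f(\xi(p_\delta))\le f(x)$.

(c) By (b) and Alexandrov's theorem \cite[\S6.4]{EG}, $f_\delta$ has a second order Taylor expansion at almost every point, and its pointwise Hessian is the density of the absolutely continuous part of its distributional Hessian. Let $x\in\Omega_\delta$ be such a point and let $p=p_\delta$. Then $p\in\Sigma^\circ$ by \eqref{eq:near}. For all $p'\in\Sigma$,
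$$f_\delta\big(x+\xi(p')-\xi(p)\big)\ge z(p')-\frac{|x-\xi(p)|^2}{2\delta}\,,$$
with equality for $p'=p$. Hence $dz=Df_\delta(x)\cdot d\xi$ at $p$. Since $X$ is an immersion, $d\xi$ is invertible at $p$, and near $p$ the hypersurface is the graph of a function $g$ with $\M g=\pm nH$. The same inequality gives $Df_\delta(x)=Dg(\xi(p))$ and $D^2f_\delta(x)\ge D^2g(\xi(p))$. Therefore
$$\M f_\delta(x)\le\M g(\xi(p))\le nH ,$$
where the left side is computed from the pointwise derivatives.

Now let $v_k$ be standard mollifications of $f_\delta$. Then $Dv_k\to Df_\delta$ and $\M v_k\to\M f_\delta$ almost everywhere. Moreover $D^2v_k\ge-I/\delta$ and $0\le DT\le I$, so $\M v_k\le n/\delta$. For $0\le\zeta\in C_c^\infty(\Omega_\delta)$, Fatou's lemma yields
$$\int T(Df_\delta)\cdot D\zeta=\lim_{k\to\infty}\int\zeta\,\M v_k\le nH\int\zeta .$$
So the right side of \eqref{eq:defect} is a nonnegative distribution, that is, a measure. The identity extends to Lipschitz functions $\zeta$ by approximation.
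\end{proof}

We next describe $X$ near its boundary. Points of $\overline\Omega$ close to $\partial\Omega$ have the form $y+s\,m(y)$ with $y\in\partial\Omega$ and $s\ge0$. The foot point $y$ of $\xi(p)$ and a defining function $r$ of $\partial\Sigma$ are coordinates on a collar of $\partial\Sigma$. In these coordinates
\begin{equation}\label{eq:collar}
X(y,r)=\big(y+s(y,r)\,m(y),\,z(y,r)\big),\qquad s(y,0)=0,\quad z(y,0)=\varphi(y),
\end{equation}
and $s(y,r)>0$ for $r>0$. Put $a(y):=\partial_rs(y,0)\ge0$ and $b(y):=\partial_rz(y,0)$. After multiplying $r$ by a positive function of $y$ we may assume $a^2+b^2=1$. We define a smooth function $q:\partial\Omega\to[-1,1]$ by
$$q:=\frac{b}{\sqrt{1+a^2|\nabla\varphi|^2}}\,.$$
The classical flux formula now takes the following form.

\begin{lemma}\label{lem:flux}
If $X$ is confined to $\Omega$ and has nonnegative flux, then $\int_{\partial\Omega}q=nH|\Omega|$.
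\end{lemma}

\begin{proof}
The conormal $\eta$ is obtained from $am+be$ by removing the component tangent to $X(\partial\Sigma)$ and normalizing. With $J:=\sqrt{1+|\nabla\varphi|^2}$, the vector to be normalized has vertical component $b/J^2$ and length $\sqrt{1+a^2|\nabla\varphi|^2}/J$. So $\eta\cdot e=q/J$. As $J$ is the area element of the graph of $\varphi$, the flux equals $\int_{\partial\Omega}q$.

By the divergence theorem the flux also equals $-\int_\Sigma\Delta z$. This settles the case $H=0$. If $H>0$, then $\Delta X=-nHN$ for a unit normal $N$, which orients $\Sigma$, and
$$-\int_\Sigma\Delta z=nH\int_\Sigma N\cdot e=nH\,(\deg\xi)\,|\Omega| .$$
The degree of $\xi$ equals that of its restriction over any component of $\partial\Omega$, so it is $\pm1$. The sign is positive because the flux is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:defect}]
The first assertion follows from Lemma \ref{lem:env} (c). For the second, fix $0<\gamma<1$.

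\smallskip
(i) {\it A comparison function.} Put
$$k:=q-\frac\gamma2(1+q)+\frac{\gamma^2}{4},\qquad G:=\{y\in\partial\Omega:1+q(y)\ge\gamma\}.$$
Then $-1<k<1$ and $q-k\le\gamma$ on $\partial\Omega$. Moreover,
$$k<q\ \text{ on }G,\qquad\quad 1+k\le\gamma\ \text{ on }\partial\Omega\setminus G .$$
Let $t:\partial\Omega\to\R$ be the smooth function with $t/\sqrt{1+|\nabla\varphi|^2+t^2}=k$. Choose $w\in C^\infty(\overline\Omega)$ with $w=\varphi$ and $\partial_mw=t$ on $\partial\Omega$. Then $T(Dw)\cdot m=k$ on $\partial\Omega$, and Lemma \ref{lem:flux} gives
\begin{equation}\label{eq:w}
\int_\Omega(nH-\M w)=\int_{\partial\Omega}(q-k)\le\gamma|\partial\Omega| .
\end{equation}

We have $b-ta>0$ on $G$. Indeed, if $a>0$, then $k$ and $q$ are the values of one increasing function at $t$ and at $b/a$. If $a=0$, then $b=q=\pm1$, and $q=-1$ is excluded on $G$.

Now $b-ta$ is the $r$--derivative of $z-w\circ\xi$ at $r=0$. Since $G$ is compact, there are $c',r_0>0$ such that $z-w\circ\xi\ge c'r$ for $y\in G$ and $0\le r\le r_0$. Further, $s(y,r)\le Cr$, and $s(y,\cdot)$ takes every value between $0$ and $d_0:=\min_ys(y,r_0)>0$. So there is $c>0$ with
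\begin{equation}\label{eq:above}
f(x)-w(x)\ge c\,d(x)\qquad\text{for }x=y+s\,m(y),\quad y\in G,\quad 0\le s\le d_0 .
\end{equation}

\smallskip
(ii) {\it A test function.} Let $\eps>0$ be so small that $2\eps<c\,d_0$ and $c\,d\ge2\eps$ on $K$. Put $\beta(\tau):=\min\{1,\max\{0,\tau-1\}\}$ and
$$\zeta:=\beta\big(\eps^{-1}\max\{f_\delta-w,\ c\,d\}\big)\qquad\text{on }\overline\Omega .$$
Then $0\le\zeta\le1$, and $\zeta=1$ wherever $c\,d\ge2\eps$.

By Lemma \ref{lem:env} (a) there is a compact neighbourhood $V$ of $\partial\Omega$ in $\overline\Omega$ on which $f-w<\eps$ and $c\,d<\eps$. By Lemma \ref{lem:env} (b) the compact sets $V\cap\{f_\delta-w\ge\eps\}$ decrease to the empty set as $\delta\searrow0$. Hence, for all small $\delta$, the function $\zeta$ vanishes on $V$ and has compact support in $\Omega_\delta$.

\smallskip
(iii) {\it The estimate.} Consider $E:=\big(T(Df_\delta)-T(Dw)\big)\cdot D\zeta$. Almost everywhere on $\{f_\delta-w\ge c\,d\}$, the vector $D\zeta$ is a nonnegative multiple of $Df_\delta-Dw$. Since $T$ is the gradient of a convex function, $E\ge0$ there.

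At almost every other point $x$ with $D\zeta(x)\ne0$ we have $\eps\le c\,d(x)\le2\eps$ and $D\zeta(x)=(c/\eps)\,m(y)$, where $y$ is the foot point of $x$. Because $f_\delta\ge f$, inequality \eqref{eq:above} shows that $y\notin G$. Using $|T|\le1$ we get
$$E(x)\ge\frac c\eps\big(-1-k(y)-O(\eps)\big)\ge-\frac c\eps\big(\gamma+O(\eps)\big).$$
Here and below the $O$--terms do not depend on $\delta$. The set $\{\eps\le c\,d\le2\eps\}$ has measure $(\eps/c)(|\partial\Omega|+O(\eps))$, so $\int_\Omega E\ge-\gamma|\partial\Omega|-O(\eps)$. Together with \eqref{eq:defect} and \eqref{eq:w} this gives
$$\mu_\delta(K)\le\int\zeta\,d\mu_\delta=\int_\Omega\zeta\,(nH-\M w)-\int_\Omega E\le2\gamma|\partial\Omega|+O(\eps).$$
Let first $\delta\to0$, then $\eps\to0$, and finally $\gamma\to0$.
\end{proof}

\section{Hypersurfaces in a cylinder}\label{sec:rado}

\begin{theorem}[Rad\'o's theorem for constant mean curvature]\label{thm:rado}
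Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary, let $H\ge0$, and let $X$ be an $H$--hypersurface confined to $\Omega$. Then $X$ is an embedding, and $X(\Sigma)$ is the graph of a function $u\in C^\infty(\Omega)\cap C(\overline\Omega)$ with $\M u=nH$ or $\M u=-nH$.
\end{theorem}

Combined with the comparison principle for \eqref{eq:cmc}, this gives a uniqueness statement for Plateau's problem which covers all topological types.

\begin{corollary}
For given $H$ and $\varphi$ there are, up to reparametrization, at most two $H$--hypersurfaces confined to $\Omega$ and bounded by the graph of $\varphi$. Each is homeomorphic to $\overline\Omega$.
\end{corollary}

\begin{remark}
The open cylinder cannot be replaced by the closed one in Theorem \ref{thm:rado}. The part of an unduloid between a neck and a nonadjacent bulge lies in the closed cylinder over an annulus, and its boundary is a graph over the boundary of that annulus.
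\end{remark}

We need two classical facts about \eqref{eq:cmc}, see \cite{Se1} and \cite[Chap.~16]{GT}.
\begin{itemize}
\item[]{\bf (S1)} If $B$ is a ball of radius $R$ with $nHR\le n-1$, then every continuous function on $\partial B$ is the boundary function of a solution in $C^\infty(B)\cap C(\overline B)$.
\item[]{\bf (S2)} A uniformly bounded family of solutions in $B$ is bounded in $C^j(B')$ for every $j$ and every smaller concentric ball $B'$.
\end{itemize}

\begin{lemma}\label{lem:smooth}
Let $X$ be confined to $\Omega$ with nonnegative flux. Then $f$ agrees almost everywhere with a solution $u\in C^\infty(\Omega)$ of \eqref{eq:cmc}.
\end{lemma}

\begin{proof}
The assertion is local, so we work in a ball $B$ as in (S1) with $\overline B\subset\Omega$. Let $v_\delta$ be the solution in $B$ with $v_\delta=f_\delta$ on $\partial B$. Comparison with constants and with hemispheres over $B$ gives $\min z\le v_\delta\le\max z+R$. Thus $h:=v_\delta-f_\delta$ satisfies $|h|\le\ell+R$.

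For $\tau>0$ the function $\zeta:=\operatorname{sign}(h)\max\{|h|-\tau,0\}$ is Lipschitz and has compact support in $B$. We use it in \eqref{eq:defect} for $f_\delta$ and for $v_\delta$, whose defect is zero. Subtracting and letting $\tau\to0$, we obtain
\begin{equation}\label{eq:mono}
\int_B\big(T(Dv_\delta)-T(Df_\delta)\big)\cdot(Dv_\delta-Df_\delta)\le(\ell+R)\,\mu_\delta(\overline B).
\end{equation}
The right side tends to $0$ by Theorem \ref{thm:defect}.

On a smaller ball $B'$ we have $|Dv_\delta|\le M$ by (S2). If $|p|\le M$ and $|\omega|=1$, then $(T(p+r\omega)-T(p))\cdot\omega$ is nondecreasing in $r$, and it is at least $c_Mr$ for $0\le r\le1$, where $c_M>0$. Hence the integrand in \eqref{eq:mono} is nonnegative, and on $B'$ it is at least $c_M\min\{|Dh|,|Dh|^2\}$. It follows that $Dv_\delta-Df_\delta\to0$ in $L^1(B')$.

By (S2), a sequence of the $v_\delta$ with $\delta\to0$ converges smoothly on compact subsets of $B$ to a solution $v$. Since $f_\delta\to f$ boundedly, the distributional gradient of $v-f$ vanishes in $B$. So $f$ equals $v$ plus a constant almost everywhere in $B$.
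\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rado}]
After a reflection we may assume that the flux is nonnegative. Let $u$ be as in Lemma \ref{lem:smooth} and put
$$A:=\{p\in\Sigma^\circ:\ d\xi\text{ is invertible at }p\ \text{ and }\ z(p)=u(\xi(p))\}.$$
By Sard's theorem there is a regular value $x\in\Omega$ of $\xi$ with $f(x)=u(x)$. A highest point of $\Sigma$ over $x$ belongs to $A$, so $A\ne\emptyset$.

Let $p\in A$. Near $p$ the hypersurface is the graph of a function $g$ with $\M g\le nH=\M u$. We have $g\le f$, so $g\le u$ almost everywhere, and hence everywhere near $\xi(p)$. As equality holds at $\xi(p)$, the strong maximum principle gives $g=u$ near this point. Thus $A$ is open.

Consequently $z=u\circ\xi$ and $dz=Du\cdot d\xi$ on $A$. Both identities persist at every limit point of $A$ in $\Sigma^\circ$. Since $X$ is an immersion, the second one forces $d\xi$ to be invertible there. So $A$ is also closed in $\Sigma^\circ$, and $A=\Sigma^\circ$.

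Now $\xi:\Sigma^\circ\to\Omega$ is a proper local diffeomorphism, hence a finite covering. If we orient $\Sigma$ by means of $\xi$, the number of sheets is the degree of $\xi$. This degree is $1$, because $\xi$ is a diffeomorphism on the boundary. Therefore $\xi:\Sigma\to\overline\Omega$ is a homeomorphism and $u=z\circ\xi^{-1}$.
\end{proof}

\section{The Dirichlet problem in convex domains}\label{sec:dir}

From now on $n=2$ and $H>0$. We identify $\R^2$ with the plane $\{z=0\}$.

\subsection{Critical caps}\label{par:caps}

\begin{definition}[Critical cap]
Let $K\subset\R^2$ be compact and convex, and let $H_0>0$. A compact immersed $C^2$ surface $S$ with boundary is a critical $H_0$--cap over $K$ if the following conditions hold.
\begin{itemize}
\item[]{\bf (C1)} The boundary of $S$ lies in $\{z<0\}$.
\item[]{\bf (C2)} The part $S^+:=S\cap\{z\ge0\}$ lies in $K\times\R$ and has mean curvature $\pm H_0$.
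\item[]{\bf (C3)} At some point of $S\cap\{z=0\}$ the tangent plane is vertical, and $K\times\R$ lies on one side of it.
\end{itemize}
\end{definition}

A small tilt makes a critical cap overhang. This yields an obstruction which requires no boundary regularity of the solution.

\begin{lemma}\label{lem:cap}
Suppose there is a critical $H_0$--cap over $K$. Let $H>H_0$, and let $U$ be a bounded open convex set containing $K$. Then there is a convex domain $\Omega\subset U$ with smooth boundary of positive curvature for which \eqref{eq:D} has no solution.
\end{lemma}

\begin{proof}
We may assume that the point in (C3) is the origin, that the tangent plane there is $\{x_1=0\}$, and that $K\subset\{x_1\le0\}$. Consider the rotations
$$R_t(x_1,x_2,z):=(x_1\cos t+z\sin t,\ x_2,\ z\cos t-x_1\sin t).$$
By compactness there is $t_0\in(0,\pi/2)$ with the following property. For $0\le t\le t_0$, the boundary of $R_tS$ lies in $\{z<0\}$, while $R_tS\cap\{z\ge0\}$ lies in $U\times\R$ and has mean curvature of modulus less than $H$.

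Let $(x_1,x_2,z)\in S$ be mapped into $\{z=0\}$ by such an $R_t$. Then $z=x_1\tan t$. If $x_1$ were positive, the point would belong to $S^+$, contrary to (C2). So the first coordinate of its image is $x_1/\cos t\le0$. On the other hand, $R_{t_0}S$ contains a curve through the origin with tangent $(\sin t_0,0,\cos t_0)$. It therefore contains a point $p^*$ with $z^*>0$ and $x_1^*>0$.

Thus $K$ and the traces $R_tS\cap\{z=0\}$, $0\le t\le t_0$, form a compact subset of the open convex set $U\cap\{x_1<x_1^*\}$. We choose a convex domain $\Omega$ with smooth, positively curved boundary between these two sets.

Suppose $u$ solves \eqref{eq:D}. Then $u>0$ in $\Omega$ by the maximum principle. We extend $u$ by zero and let $F:=\{(x,z):z\ge u(x)\}$. Starting from a vertical translate of $S$ in $\{z<0\}$, we raise the surface to its original position and then rotate it into $R_{t_0}S$. Throughout this motion, its boundary lies in $\{z<0\}$, its trace on $\{z=0\}$ lies in $\Omega$, and its part in $\{z\ge0\}$ has mean curvature of modulus less than $H$.

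At the beginning the surface misses the closed set $F$, and at the end it contains $p^*\in F$. At the first moment of contact it misses the interior of $F$, so any contact point has the form $(x,u(x))$. The case $u(x)=0$ is impossible, because the trace lies in $\Omega$. So $x\in\Omega$, and the contact point is an interior point of the moving surface. Near this point the surface is the graph of a function $g\le u$ with $g(x)=u(x)$. Hence $\M g(x)\ge\M u(x)=2H$, a contradiction.
\end{proof}

\subsection{Nonexistence of solutions}\label{par:non}

\begin{theorem}\label{thm:non}
Let $H>0$. Each of the following conditions is satisfied by some convex domain $\Omega$ with smooth boundary of positive curvature for which \eqref{eq:D} has no solution.
\begin{itemize}
\item[(a)] All three inequalities \eqref{eq:three} hold.
\item[(b)] $|\Omega|\,H^2<0.93\,\pi$.
\end{itemize}
\end{theorem}

By Theorem \ref{thm:rado}, the plane curve $\partial\Omega$ then bounds no $H$--surface of any genus whose interior lies in $\Omega\times\R$.

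For part (a) we use the convex sets $K_\eps$, $0<\eps<1/8$, with support function $1+\eps\cos3\vartheta$. They have constant width $2$, and the usual formulas for length and area give
\begin{equation}\label{eq:Keps}
\diam K_\eps=2,\qquad|\partial K_\eps|=2\pi,\qquad|K_\eps|=\pi(1-4\eps^2).
\end{equation}

\begin{lemma}\label{lem:width}
For all small $\eps>0$ there is a critical $H_\eps$--cap over $K_\eps$ with
$$H_\eps=1-\tfrac43\,\eps^2+O(\eps^3).$$
\end{lemma}

\begin{proof}
(i) {\it Surfaces near the hemisphere.} Let $S^2_+=\{\omega\in S^2:\omega_3\ge0\}$, with longitude $\vartheta$, and fix $0<\alpha<1$. For $\rho\in C^{2,\alpha}(S^2_+)$ close to $1$, let $\mathcal H(\rho)$ be the mean curvature of the radial graph $\{\rho(\omega)\,\omega\}$, with $\mathcal H(1)=1$. The radial function $r_\eps$ of $K_\eps$ is smooth in $(\eps,\vartheta)$ near $\eps=0$, and $r_\eps=1+\eps\cos3\vartheta+O(\eps^2)$. Given small $\eps$ and $\sigma$, we look for a function $\rho$ and a constant $H_0$ such that
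\begin{equation}\label{eq:ift}
\mathcal H(\rho)-H_0=0,\qquad\rho|_{\partial S^2_+}=r_\eps,\qquad\int_{S^2_+}(\rho-1)\,\omega_3=\sigma\int_{S^2_+}\omega_3^2 .
\end{equation}
The linearization of the left sides at $(\rho,H_0)=(1,1)$ is
$$(\psi,h)\longmapsto\Big(-\tfrac12(\Delta\psi+2\psi)-h,\ \ \psi|_{\partial S^2_+},\ \ \int_{S^2_+}\psi\,\omega_3\Big).$$
This is a Fredholm operator of index zero from $C^{2,\alpha}(S^2_+)\times\R$ to $C^\alpha(S^2_+)\times C^{2,\alpha}(\partial S^2_+)\times\R$.

It is also injective. Indeed, $\omega_3$ is the first Dirichlet eigenfunction of $S^2_+$, with eigenvalue $2$. If $(\psi,h)$ is in the kernel, integrating the first component against $\omega_3$ gives $h=0$. Then $\psi$ is a multiple of $\omega_3$, and the third component gives $\psi=0$. By the implicit function theorem, \eqref{eq:ift} has a solution that depends smoothly on $(\eps,\sigma)$.

To find its first order terms, consider the smooth function
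$$j(\omega):=\frac{3+\omega_3}{3}\ \operatorname{Re}\Big(\frac{\omega_1+i\omega_2}{1+\omega_3}\Big)^3 .$$
In the coordinate $t$ defined by $\omega_3=\tanh t$ we have $j=\frac13e^{-3t}(3+\tanh t)\cos3\vartheta$. One checks that $j_{tt}+j_{\vartheta\vartheta}+2j/\cosh^2t=0$, which means $\Delta j+2j=0$. Moreover $\int j\,\omega_3=0$, and on the equator $j=\cos3\vartheta$ and $j_t=-\frac83\cos3\vartheta$. Consequently
$$\rho=1+\sigma\omega_3+\eps j+O(\eps^2+\sigma^2)\qquad\text{in }C^{2,\alpha}(S^2_+).$$

\smallskip
(ii) {\it The choice of $\sigma$.} The outer unit normal of the radial graph is $N=(\rho\,\omega-\nabla\rho)/\sqrt{\rho^2+|\nabla\rho|^2}$. Take $\sigma=-\lambda\eps$ with $2\le\lambda\le3$. On the equator we get
$$N_3=\eps\big(\lambda+\tfrac83\cos3\vartheta\big)+O(\eps^2).$$
By the intermediate value theorem there is $\lambda=\frac83+O(\eps)$ for which the minimum of $N_3$ on the equator is $0$. We fix this value, so that
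\begin{equation}\label{eq:N3}
N_3=\tfrac83\,\eps\,(1+\cos3\vartheta)+O(\eps^2)\qquad\text{on the equator.}
\end{equation}

Extend $\rho$ to a positive $C^2$ function on a slightly larger spherical cap, and let $S$ be its radial graph. Then (C1) holds, and $S^+$ is the radial graph over $S^2_+$. Its boundary is $\partial K_\eps$.

As $\eps\to0$ we have $N_3\to\omega_3$ in $C^1(S^2_+)$. So for small $\eps$, the function $N_3$ increases strictly along the meridians near the equator and is positive elsewhere. Hence $N_3>0$ in the interior of $S^+$. Every nonzero linear function of $(x_1,x_2)$ therefore attains its maximum over $S^+$ on $\partial K_\eps$. This proves (C2). Condition (C3) holds at a zero of $N_3$ on the equator, where the tangent plane is vertical and contains a tangent line of $\partial K_\eps$.

\smallskip
(iii) {\it The mean curvature.} Write $H_\eps$ for the constant $H_0$ just obtained. Along $\partial K_\eps$ the inner conormal of $S^+$ has vertical component $\sqrt{1-N_3^2}$. We integrate $\Delta z=-2H_\eps N_3$ over $S^+$ and use $\int_{S^+}N_3=|K_\eps|$. By \eqref{eq:Keps} and \eqref{eq:N3},
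$$2\pi H_\eps(1-4\eps^2)=\int_{\partial K_\eps}\sqrt{1-N_3^2}=2\pi-\frac12\cdot\frac{64}{9}\cdot3\pi\,\eps^2+O(\eps^3).$$
Thus $H_\eps=1+\big(4-\frac{16}{3}\big)\eps^2+O(\eps^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
By scaling, it suffices to prove each statement for one value of $H$.

(a) Fix $\eps$ with $H_\eps<1$ and choose $H\in(H_\eps,1)$. Let $U$ be a convex neighbourhood of $K_\eps$ with $\diam U<2/H$. Lemma \ref{lem:cap} provides a domain $\Omega\subset U$ for which \eqref{eq:D} has no solution. It satisfies the third inequality in \eqref{eq:three}. The other two follow from $|\partial\Omega|\le\pi\diam\Omega$ and $4\pi|\Omega|\le|\partial\Omega|^2$.

(b) Example \ref{ex:nodoid} gives a critical $1$--cap over a set $K$ with $|K|<0.927\,\pi$. Apply Lemma \ref{lem:cap} with $H$ close to $1$ and with $U$ a small neighbourhood of $K$.
\end{proof}

\subsection{Existence of solutions}\label{par:ex}

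\begin{theorem}\label{thm:ex}
Let $\Omega\subset\R^2$ be a bounded convex domain with $|\Omega|\,H^2\le0.72\,\pi$. Then \eqref{eq:D} has a solution, and this solution is Lipschitz continuous on $\overline\Omega$.
\end{theorem}

As in \cite{LM,Mo,Lo02}, the point is to keep the height below $1/(2H)$, so that round cylinders can serve as barriers. We estimate the height by Talenti's method of level sets \cite{Ta}. Let $s_0:=(\sqrt5-1)/2$, so that $s_0^2=1-s_0$, and put
$$\chi(s):=\begin{cases}\sqrt{1-s^2}\,/s,&0<s\le s_0,\\[1mm] s_0^{-5/2}\,(1-s),&s_0\le s<1.\end{cases}$$

\begin{lemma}\label{lem:height}
Let $\Omega$ be a smoothly bounded domain with $|\Omega|=\pi R^2$, let $0<HR<1$, and let $u\in C^2(\overline\Omega)$ solve \eqref{eq:D}. Then
$$\max u\le\int_0^R\frac{dr}{\chi(Hr)}\,.$$
\end{lemma}

\begin{proof}
The function $\sqrt{1-s^2}/s$ is convex for $s^2\le2/3$, and $s_0^{-5/2}(1-s)$ is its tangent at $s_0$. So $\chi$ is positive, decreasing and convex. Moreover $\chi(s)\le\sqrt{1-s^2}/s$ on $(0,1)$, because $\sqrt{1-s^2}/(s(1-s))$ has its minimum at $s_0$.

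For $0<t<\max u$ write $|\{u>t\}|=\pi r(t)^2$. Let $t$ be a regular value of $u$, let $L$ be the length of $\{u=t\}$, and put $s:=|T(Du)|$. Integrating the equation over $\{u>t\}$ gives $\int_{\{u=t\}}s=2\pi Hr^2$. The coarea formula, Jensen's inequality and the isoperimetric inequality $L\ge2\pi r$ now yield, for almost every $t$,
$$-2\pi r\,r'\ge\int_{\{u=t\}}\frac{1}{|Du|}=\int_{\{u=t\}}\frac{\sqrt{1-s^2}}{s}\ge L\,\chi\Big(\frac{2\pi Hr^2}{L}\Big)\ge2\pi r\,\chi(Hr).$$
So the nonnegative, nonincreasing function $t\mapsto\int_0^{r(t)}dr/\chi(Hr)$ has derivative at most $-1$ almost everywhere. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Assume first that $\partial\Omega$ is smooth. By the Leray--Schauder theory \cite[Theorem 13.8]{GT}, it suffices to find a uniform $C^1$ bound for all $u\in C^{2,\alpha}(\overline\Omega)$ that solve \eqref{eq:D} with $\tau H$ in place of $H$, where $0\le\tau\le1$. Such a function is nonnegative, and it vanishes if $\tau=0$. Since $\sqrt{0.72}<0.85$ and $\chi$ is decreasing, Lemma \ref{lem:height} gives
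$$H\max u\le\int_0^{0.85}\frac{ds}{\chi(s)}=1-\sqrt{s_0}+s_0^{5/2}\log\frac{1-s_0}{0.15}=0.4945\ldots<0.495 .$$

Let $R_0:=1/(2H)$. Define $d_1\in(0,R_0)$ by $R_0-\sqrt{R_0^2-d_1^2}=0.495/H$, and put
$$\psi(s):=\sqrt{R_0^2-(d_1-s)^2}-\sqrt{R_0^2-d_1^2},\qquad0\le s\le d_1 .$$
Fix a supporting line of $\Omega$, and let $s(x)$ be the distance from $x$ to this line. On $\Omega\cap\{s<d_1\}$ we have $\M(\psi\circ s)=2H\ge\M u$, and on the boundary of this set $\psi\circ s\ge u$. Hence $u\le\psi\circ s$ there. It follows that $|Du|\le C:=\psi'(0)$ on $\partial\Omega$, and $C$ is an absolute constant. Every directional derivative of $u$ solves a linear elliptic equation without zero order term, so $|Du|\le C$ in all of $\Omega$. This proves the theorem for smooth domains.

In general, exhaust $\Omega$ by smooth convex domains. The corresponding solutions, extended by zero, have Lipschitz constant $C$. By the Arzel\`a--Ascoli theorem and (S2), a subsequence converges to a Lipschitz continuous solution of \eqref{eq:D}.
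\end{proof}

\section{Appendix}

We construct the cap used in Theorem \ref{thm:non} (b). It is cut from one of Delaunay's nodoids by a plane parallel to the axis.

\begin{example}\label{ex:nodoid}
For $|t|\le2$ put
$$s:=\cos t,\qquad Q:=\sqrt{s^2+2},\qquad r:=\frac{s+Q}{2},\qquad x_1(t):=\int_0^t\frac{rs}{Q}\,dt .$$
Then $r^2-\frac12=rs$ and $(x_1',r')=(r/Q)(\cos t,-\sin t)$. Let $S$ be the surface
$$\Big(x_1(t),\ r\sin\vartheta,\ r\cos\vartheta-\tfrac1{\sqrt2}\Big),\qquad|t|\le2,\quad|\vartheta|\le\frac\pi2 .$$
Its principal curvatures are $Q/r$ and $s/r$, so its mean curvature is $1$.

Since $r\ge1/\sqrt2$ holds exactly when $|t|\le\pi/2$, the boundary of $S$ lies in $\{z<0\}$, and $S^+$ projects onto
$$K:=\Big\{(x_1(t),x_2):\ |t|\le\frac\pi2,\ \ |x_2|\le\sqrt{r^2-\tfrac12}\Big\}.$$
This set is convex, because $r$ is a concave function of $x_1$ and $\sqrt{r^2-1/2}$ is a concave increasing function of $r$. The point $t=\pi/2$, $\vartheta=0$ lies in $\{z=0\}$, and the tangent plane there is $\{x_1=x_1(\pi/2)\}$. So $S$ is a critical $1$--cap over $K$.

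By the Cauchy--Schwarz inequality,
$$|K|^2=\Big(4\int_0^{\pi/2}\frac{(rs)^{3/2}}{Q}\,dt\Big)^2\le16\int_0^{\pi/2}s^2\,dt\int_0^{\pi/2}\frac{sr^3}{Q^2}\,dt=\frac\pi2\int_0^{\pi/2}\frac{s(s+Q)^3}{Q^2}\,dt .$$
The last integrand equals
$$4s^2-2+\frac{4}{Q^2}+\frac{d}{dt}\big(2Q\sin t\big),$$
so its integral is $2\pi/\sqrt6+2\sqrt2$. Therefore
$$\Big(\frac{|K|}{\pi}\Big)^2\le\frac1{\sqrt6}+\frac{\sqrt2}{\pi}=0.8584\ldots<0.927^2 .$$
\end{example}

\begin{thebibliography}{99}

\bibitem{BKRW} F.~Bauer, D.~Kraus, O.~Roth and E.~Wegert, Beurling's free boundary value problem in conformal geometry, arXiv:0906.3139.

\bibitem{Be} A.~Beurling, An extension of the Riemann mapping theorem, {\it Acta Math.} {\bf 90} (1953), 117--130.

\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, User's guide to viscosity solutions of second order partial differential equations, {\it Bull. Amer. Math. Soc.} {\bf 27} (1992), 1--67.

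\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, {\it Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GuS} R.~Gulliver and J.~Spruck, Surfaces of constant mean curvature which have a simple projection, {\it Math. Z.} {\bf 129} (1972), 95--107.

\bibitem{Ka} N.~Kapouleas, Compact constant mean curvature surfaces in Euclidean three-space, {\it J. Differential Geom.} {\bf 33} (1991), 683--715.

\bibitem{Lo02} R.~L\'opez, An existence theorem of constant mean curvature graphs in Euclidean space, {\it Glasgow Math. J.} {\bf 44} (2002), 455--461.

\bibitem{Lo} R.~L\'opez, Open problems on compact constant mean curvature surfaces with boundary, arXiv:2505.01143.

\bibitem{LM} R.~L\'opez and S.~Montiel, Constant mean curvature surfaces with planar boundary, {\it Duke Math. J.} {\bf 85} (1996), 583--604.

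\bibitem{Mo} S.~Montiel, A height estimate for $H$-surfaces and existence of $H$-graphs, {\it Amer. J. Math.} {\bf 123} (2001), 505--514.

\bibitem{Ra} T.~Rad\'o, {\it On the Problem of Plateau}, Springer, 1933.

\bibitem{Sa} F.~Sauvigny, Fl\"achen vorgeschriebener mittlerer Kr\"ummung mit eineindeutiger Projektion auf eine Ebene, {\it Math. Z.} {\bf 180} (1982), 41--67.

\bibitem{Se1} J.~Serrin, The problem of Dirichlet for quasilinear elliptic differential equations with many independent variables, {\it Philos. Trans. Roy. Soc. London Ser. A} {\bf 264} (1969), 413--496.

\bibitem{Se2} J.~Serrin, On surfaces of constant mean curvature which span a given space curve, {\it Math. Z.} {\bf 112} (1969), 77--88.

\bibitem{Ta} G.~Talenti, Nonlinear elliptic equations, rearrangements of functions and Orlicz spaces, {\it Ann. Mat. Pura Appl.} {\bf 120} (1979), 159--184.

\end{thebibliography}

\end{document}
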